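\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{amssymb}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imm}{Im}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Breakdown of geodesics on the contact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesic equation of right invariant Sobolev metrics on the group of contact diffeomorphisms.
For the $H^1$ metric, Ebin and Preston conjectured that the sign of the momentum controls global existence, as it does for the Camassa--Holm equation.
We disprove this conjecture in the Sobolev classes in which the equation is well posed.
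For every $k$, each standard sphere of sufficiently high dimension carries a non-negative momentum, of class $C^k$ and in these Sobolev classes, whose geodesic breaks down in finite time.
We also determine the critical order for geodesic completeness.
For $s\geq2$, the $H^{s/2}$ metric on the contact group of $S^{2n+1}$ is geodesically complete if and only if $s\geq2n+3$, and this condition is sufficient on every closed contact manifold with a contact form.
In particular, the equation of Ebin and Preston has smooth solutions which break down on every sphere of odd dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A contact form $\alpha$ on a closed manifold $P$ of dimension $d=2n+1$ identifies contact vector fields with functions.
The vector field $X_f$ corresponding to $f$ is characterized by $\alpha(X_f)=f$ and $L_{X_f}\alpha=(Ef)\alpha$, where $E$ denotes the Reeb field.
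A symmetric positive operator $Q$ on functions therefore defines a right invariant metric on the contact group.
Its geodesics are described by the \emph{EPContact equation}
\begin{equation}\label{E:EP}
\partial_tm+X_fm+(n+2)\,m\,Ef=0,\qquad m=Qf.
\end{equation}
The function $m$ is called the momentum. It moves on a coadjoint orbit.

Ebin and Preston \cite{EP} introduced this equation for $Q=1+\Delta$, where $\Delta\geq0$ is the Laplacian of a Riemannian metric associated with $\alpha$.
They proved local well-posedness for momenta in $H^\sigma(P)$, $\sigma>n+\frac12$, and showed that a solution persists as long as $\int\|Ef\|_\infty\,dt$ is finite.
Haller and Vizman \cite{HV} considered elliptic inertia operators of arbitrary order, and used a dual pair to describe singular solutions whose momentum is a weighted submanifold.
In this paper we ask whether regular solutions can become singular.

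\subsection{The sign of the momentum}

For $n=0$ the equation of Ebin and Preston is the periodic Camassa--Holm equation.
There, a solution is global precisely if its momentum does not change sign \cite{CE,McK}.
The sign of $m$ is carried along by the flow in every dimension, and Ebin and Preston conjectured that it controls global existence for \eqref{E:EP} in the same way, see \cite[Section~2]{EP}.
A change of sign does not force breakdown, since Reeb invariant solutions on regular $K$-contact manifolds are global \cite{EP}.
What remains of the conjecture is the assertion that momenta of one sign give global solutions.

We show that this assertion is false, see Theorem~\ref{T:sign}.
\emph{For every $k\geq1$ and all sufficiently large $n$, there is a non-negative momentum in $H^{n+1+k}(S^{2n+1})\subseteq C^k(S^{2n+1})$ for which the solution of the equation of Ebin and Preston breaks down in finite time.}

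The momentum consists of infinitely many thin rings which surround a closed Reeb orbit and accumulate at one of its points.
Each ring amplifies all the smaller ones, and then the next ring takes over on a shorter time scale.
Constructions of this kind go back to C\'ordoba, Mart\'\i nez-Zoroa and Zheng \cite{CMZ}, who applied them to the Euler equations with H\"older continuous vorticity, see also \cite{El,BC}.
To reach high regularity we have to follow each ring for a long time, during which its action on itself is not small.
Two observations make this possible.
Firstly, the factor $n+2$ in \eqref{E:EP} makes amplification much faster than transport if $n$ is large.
Secondly, a thin ring behaves like a weighted hypersurface: to leading order, it only rearranges its own momentum along the normal lines.
We borrow from Merle \cite{Me} the device of prescribing the final state and solving backwards.
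Large dimension limits of the axisymmetric Euler equations are discussed in \cite{DE}.

Our examples have finite regularity and vanish on open sets.
We do not decide the conjecture in low dimensions, nor for $C^\infty$ or strictly positive momenta.

\subsection{The critical order}

If the momentum may change sign, then we obtain smooth examples in all dimensions, and a sharp result, see Theorem~\ref{T:crit}.
\emph{For $Q=(a+\Delta)^{s/2}$ on $S^{2n+1}$, with $a>0$, $s\geq2$ and $n\geq1$, all smooth solutions of \eqref{E:EP} are global if and only if $s\geq2n+3$.}
Global existence for $s\geq2n+3$ holds on every closed $(P,\alpha)$, see Proposition~\ref{P:global}.
At the critical order the energy bounds the velocity $X_f$ only in $H^{d/2}$, a full derivative below the threshold for Lipschitz continuity.

Preston and Sarria \cite{PS} found solutions of \eqref{E:EP} on the Heisenberg group which break down, but these have infinite energy.
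We know of no earlier example of finite energy with $n\geq1$.
More is known for the EPDiff equation on $\mathbb R^d$.
Breakdown of radial solutions was proved by Li, Yu and Zhai \cite{LYZ} for the $H^1$ metric, and by Bauer, Habermann, Preston and Valletta \cite{BPV,BHPV} for homogeneous $H^p$ metrics with $1\leq p<d/2+1$.
Completeness at the critical order on the circle is due to \cite{PW,BKP}.
The comparison method of \cite{BPV,BHPV} rests on a reduction to one space variable, whereas our symmetric solutions depend on two.
We use a virial argument in the spirit of Glassey \cite{Gl} instead, and we exploit odd symmetry to give the kernel a sign, as in \cite{KS}.

\subsection{Structure of the paper}

Section~\ref{S:eq} contains the local theory and the reduction on the sphere.
In Section~\ref{S:ring} we estimate the potential of a single ring, uniformly in the dimension.
These estimates are used in Section~\ref{S:sign} to construct the non-negative examples.
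Section~\ref{S:crit}, which is independent of the two preceding sections, treats the critical order.

\section{The EPContact equation}\label{S:eq}

In this section $Q$ denotes a symmetric, positive and invertible elliptic pseudo-differential operator of order $s\geq2$ on $P$.
Integrals are taken with respect to a constant multiple of $\alpha\wedge(d\alpha)^n$.
Then $\ddiv X_f=(n+1)Ef$, and the energy $\int mf$ is conserved.

\subsection{Local and global existence}

Along the trajectories of $X_f$ we have $\dot m=-(n+2)mEf$.
Hence the sign of $m$ is preserved, and
\begin{equation}\label{E:sup}
\|m(t)\|_\infty\leq\|m(0)\|_\infty\exp\Bigl((n+2)\int_0^t\|Ef\|_\infty\Bigr).
\end{equation}
The following facts are standard, cf.\ \cite[Section~3]{EP} for $s=2$.

\begin{proposition}\label{P:local}
Let $\sigma\geq n+2$ be an integer and $m_0\in H^\sigma(P)$.
\begin{enumerate}[(a)]
\item There is a unique maximal solution $m\in C([0,T_*),H^\sigma)$ with $m(0)=m_0$.
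\item If $T_*<\infty$, then $\|m(t)\|_\infty$ is unbounded.
In particular, the solution is smooth on $[0,T_*)$ if $m_0$ is smooth.
\item Suppose $T<T_*$, and let $m_0^J$ be a bounded sequence in $H^\sigma$ which converges to $m_0$ in $L^2$.
For large $J$, the corresponding solutions exist on $[0,T]$, and they converge to $m$ uniformly.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $m\mapsto X_f$ and $m\mapsto Ef$ gain at least one derivative.
The usual product and commutator estimates, and the logarithmic inequality for operators of order zero, give
\begin{gather*}
\tfrac d{dt}\|m\|_{H^\sigma}\leq C\bigl(\|f\|_{C^2}+\|m\|_\infty\bigr)\|m\|_{H^\sigma},\\
\|f\|_{C^2}\leq C(1+\|m\|_\infty)\log\bigl(e+\|m\|_{H^\sigma}\bigr).
\end{gather*}
For two solutions we have
$$
\tfrac d{dt}\|m-\tilde m\|_{L^2}\leq C\bigl(\|m\|_{C^1}+\|\tilde m\|_\infty\bigr)\|m-\tilde m\|_{L^2}.
$$
Now (a) and (b) follow as for the Euler equations, see \cite[Chapter~17]{Tay}.
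As long as $\|m^J\|_\infty\leq1+\sup_{[0,T]}\|m\|_\infty$, these estimates bound $m^J$ in $H^\sigma$ and show $m^J\to m$ in $L^2$.
By interpolation the convergence is uniform, and a continuity argument yields (c).
\end{proof}

We say that the solution \emph{breaks down} if $T_*<\infty$.
In this case $\int_0^{T_*}\|Ef\|_\infty\,dt=\infty$, by \eqref{E:sup}.

\begin{proposition}\label{P:global}
If $s\geq2n+3$, then every smooth solution of \eqref{E:EP} is global.
\end{proposition}

\begin{proof}
The energy bounds $Ef$ in $H^{d/2}$.
Moreover, $\|Ef\|_{H^{d/2+1}}\leq C\|m\|_\infty$.
The inequality of Brezis, Gallouet and Wainger \cite{BW} states that a function $g$ in a bounded subset of $H^{d/2}$ satisfies $\|g\|_\infty^2\leq C\log(e+\|g\|_{H^{d/2+1}})$.
In view of \eqref{E:sup}, the function $I(t)=\int_0^t\|Ef\|_\infty$ thus satisfies $I'\leq C\sqrt{1+I}$, and remains finite.
\end{proof}

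\subsection{Symmetric solutions on the sphere}

From now on $P=S^{2n+1}$ is the unit sphere in $\mathbb C^n\times\mathbb C$, with $n\geq1$.
We denote its points by $p=(x,w)$ and put
$$
\alpha=\Imm(\bar x\cdot dx+\bar w\,dw),\qquad Q=(a+\Delta)^{s/2},\qquad a>0,
$$
where $\Delta$ is the Laplacian of the round metric.
Four times the round metric is associated with $2\alpha$ in the sense of \cite{EP}.
Up to constant factors, the equation of Ebin and Preston is therefore the case $s=2$, $a=4$.

Where $w\neq0$, we write $w=\sqrt{1-|x|^2}\,e^{iz}$ and use $(x,z)\in\mathbb R^{2n}\times\mathbb R/2\pi\mathbb Z$ as coordinates.
The volume element is $dx\,dz$.
The metric is invariant under translations in $z$, and it is Euclidean along the circle $x=0$.

We will only consider functions which are invariant under the action of $U(n)$ on $x$.
By uniqueness, this invariance is preserved by \eqref{E:EP}.
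For such functions $Ef=\partial_zf$.
Solving $\alpha(X_f)=f$ and $i_{X_f}d\alpha=(Ef)\alpha-df$, one finds that $X_f$ differs from
\begin{equation}\label{E:Z}
Z_f=\tfrac12(\partial_zf)\,x\cdot\partial_x+\bigl(f-\tfrac12x\cdot\partial_xf\bigr)\partial_z
\end{equation}
by a vector field tangent to the $U(n)$-orbits.
Hence we may replace $X_f$ with $Z_f$ in \eqref{E:EP}.
Along trajectories we have $\frac d{dt}|x|^2=(Ef)|x|^2$, and so
\begin{equation}\label{E:vort}
|x|^{2n+4}m\quad\text{is constant along trajectories.}
\end{equation}
Complex conjugation is an isometry which reverses $\alpha$.
Consequently, if $m(t,x,z)$ is a solution, then so are $-m(t,x,-z)$ and $m(-t,x,-z)$.

\begin{lemma}\label{L:green}
Suppose $s<d+2$ and put $\nu=(d+2-s)/2$.
The kernel of $Q^{-1}$ has the form $\gamma(|p-p'|^2)$, where $\gamma$ is smooth on $(0,4]$.
The functions $-u^\nu\gamma'(u)$ and $u^{\nu+1}\gamma''(u)$ are bounded above and below by positive constants on $(0,4]$.
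\end{lemma}

\begin{proof}
Regard the heat kernel $k^d_t$ of $S^d$ as a function of $u=|p-p'|^2$.
Differentiating its expansion in Gegenbauer polynomials gives the classical identity $-\partial_uk^d_t=\pi e^{-dt}k_t^{d+2}$.
We have $\gamma=\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}e^{-at}k_t^d\,dt$.
Hence $-\gamma'/\pi$ is the kernel of $(a+d+\Delta)^{-s/2}$ on $S^{d+2}$, and $\gamma''/\pi^2$ is the kernel of $(a+2d+2+\Delta)^{-s/2}$ on $S^{d+4}$.
These kernels are positive and smooth off the diagonal.
Near the diagonal they are asymptotic to the Riesz kernels, which are positive multiples of $u^{-\nu}$ and $u^{-\nu-1}$, respectively.
\end{proof}

\begin{remark}
For $d+1\leq s<d+2$ the lemma shows that the kernel of $EQ^{-1}$ is bounded.
Moreover, $\int m$ is conserved, because $E$ is skew and commutes with $Q$.
In this range, momenta of one sign do give global solutions.
The Camassa--Holm equation is the borderline case $s=d+1$ with $d=1$.
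\end{remark}

\section{Potentials of thin rings}\label{S:ring}

In this section and the next, $Q=a+\Delta$ and $n$ is large.
We put
$$
y=\frac{|x|^2}{4n},\qquad h=n^{-1/8}\leq\tfrac14,\qquad\mathcal B=[\tfrac12,3]\times[-2,2].
$$
We fix a smooth function $\psi\colon\mathbb R\to[0,1]$ which is supported in $[1,2]$ and equals one on $[\frac54,\frac74]$.
We also fix a smooth function $\chi\geq0$, supported in $[-1,1]$, with $\int\chi=1$.
The letters $C$ and $c$ denote positive constants depending on nothing but $\psi$ and $\chi$.
In particular, they are independent of $n$.

\subsection{The Newtonian potential}

Let $\mu(\eta,\zeta)$ be a continuous function supported in $\mathcal B$, and let $\lambda\geq1$.
Consider the ring
$$
\varrho(x,z)=\frac1{h\lambda}\,\mu(\eta,\zeta),\qquad\text{where $\eta=y$ and $z=\lambda(1+h\zeta)$,}
$$
in $\mathbb R^{2n}\times\mathbb R$, and let $F^0[\mu]$ denote its Newtonian potential.
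We call $\mu$ \emph{admissible} if $\mu\geq0$ and $|\int\mu(\eta,\zeta)\,d\zeta-\psi(\eta)|\leq\frac12$ for all $\eta$.
The action of a thin ring on itself will be described by the operator
$$
(\mathcal S\mu)(\eta,\zeta)=-\frac12\int\sgn(\zeta-\zeta')\,\mu(\eta,\zeta')\,d\zeta'.
$$

\begin{lemma}\label{L:flat}
The function $F=F^0[\mu]$ has the following properties.
\begin{enumerate}[(a)]
\item $|\partial_zF|\leq2\|\mu\|_\infty$ and $|\nabla F|\leq Ch^{-1}\|\mu\|_\infty$.
\item For $(\eta,\zeta)\in\mathcal B$ we have $|\partial_zF-\mathcal S\mu|\leq C(h\lambda)^{1/2}\|\mu\|_{C^1}$.
\end{enumerate}
If $\mu$ is admissible, then moreover:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $|F|\leq C$ everywhere, and $|\partial_zF|+|\partial_z^2F|+|\partial_yF|+|\partial_y\partial_zF|\leq C$ for $y\leq\frac18$.
\item $\partial_zF(0,0)\geq c$, provided $\lambda\leq2$.
\item $|\nabla F|\leq C\bigl(R/(|x|-R)\bigr)^{2n}$ for $|x|>R:=\sqrt{12n}$.
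\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$.
Let $N$ be a standard Gaussian vector in $\mathbb R^{2n}$, and put $y_t=|x+\sqrt{2t}N|^2/4n$.
Integrating the heat semigroup, we obtain
\begin{equation}\label{E:heat}
F(x,z)=\int_0^\infty\!\!\int_{-2}^2G_t\bigl(z-\lambda(1+h\zeta')\bigr)\,\mathbb E\mu(y_t,\zeta')\,d\zeta'\,dt.
\end{equation}
The moments of orders $-2$ and $4$ of $|N|^2/2n$ are bounded independently of $n$.
Among all balls of given radius, the centered one has the largest Gaussian measure.
Markov's inequality thus gives
\begin{equation}\label{E:prob}
\mathbb P(y_t\leq3)\leq Ct^{-2}\quad\text{for all $x$},\qquad\mathbb P(y_t\geq\tfrac12)\leq Ct^4\quad\text{if $y\leq\tfrac18$}.
\end{equation}
Expanding the square, we also get $\mathbb E|y_t-y|\leq t+\sqrt{2ty/n}$.

The first estimate in (a) follows from $\int_0^\infty G_t'(z)\,dt=-\frac12\sgn z$, where the integrand has constant sign.
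For the second, note that the heat semigroup at time $t/2$ maps $\varrho$ to a function bounded by $Ch^{-1}\|\mu\|_\infty\min(1,t^{-2})$.
Applying it once more bounds every directional derivative by $t^{-1/2}$ times this quantity, which is integrable in $t$.

If we replace $\mathbb E\mu(y_t,\zeta')$ with $\mu(y,\zeta')$ in the $z$-derivative of \eqref{E:heat}, then we obtain $\mathcal S\mu$.
For $y\leq3$ the two functions differ by at most $C\|\mu\|_{C^1}\min(1,t^{1/2})\leq C\|\mu\|_{C^1}t^{1/4}$.
Since $\int_0^\infty|G_t'(z)|t^{1/4}dt=C|z|^{1/2}$, this proves (b).

Now suppose that $\mu$ is admissible, so that $\int\mu\,d\zeta\leq2$.
Using \eqref{E:prob} and $|G_t^{(r)}|\leq Ct^{-(r+1)/2}$, we see that $|F|\leq C$ everywhere, and that $|\partial_z^rF|\leq C$ for $r\leq3$ and $y\leq\frac18$.
In the latter region, $g=F$ and $g=\partial_zF$ are harmonic, that is,
$$
\partial_y(y^n\partial_yg)=-ny^{n-1}\partial_z^2g.
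$$
Integrating from $y=0$ gives $|\partial_yg|\leq\sup|\partial_z^2g|$, whence (c).

At the origin the integrand for $\partial_zF$ is non-negative.
If $x=0$ and $1.4\leq t\leq1.6$, then $y_t\in[\frac54,\frac74]$ with probability at least $\frac12$.
For such $t$ we have $G_t'(-z')\geq c$ on $\frac12\leq z'\leq3$, and (d) follows.

Finally, $\varrho$ is supported in $|x|\leq R$ and has mass at most $2|B^{2n}|R^{2n}\leq|S^{2n}|R^{2n}$, where $B^{2n}$ is the unit ball.
The gradient of the Newtonian kernel at distance $r$ has length $r^{-2n}/|S^{2n}|$.
This gives (e).
\end{proof}

\subsection{Small rings on the sphere}

For small $L>0$ we place a scaled copy of $\varrho$ on the sphere, using the coordinates $(x,z)$.
We define $F[\mu]$ by
$$
Q^{-1}\bigl(L^{-1}\varrho(\cdot/L)\bigr)=L\,F[\mu](\cdot/L).
$$

\begin{lemma}\label{L:sphere}
Given $n$ and $K$, the following holds for all sufficiently small $\ell>0$.
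Suppose $\mu\leq K$ is admissible and $L\lambda\leq\ell$.
Then, on the ball $|(x,z)|\leq10\sqrt n\,\ell/L$, we have $|\nabla(F[\mu]-F^0[\mu])|\leq h$, and $F[\mu]$ satisfies (c), (d) and (e) of Lemma~\ref{L:flat}.
Moreover, $\partial_zF[\mu](0,0)\geq0$.
\end{lemma}

\begin{proof}
The metric is Euclidean at the origin of our coordinates.
Hence, for every $\varepsilon>0$, there is a neighborhood of the origin in which the kernel of $Q^{-1}$ and the Newtonian kernel differ by at most $\varepsilon\operatorname{dist}^{2-d-r}$ in their derivatives of order $r\leq3$.
This estimate is scale invariant, and it gives (e) at once.

The function $\varrho$ is bounded by $K/h$ and supported in the cylinder $|x|\leq R$.
The integral of $\operatorname{dist}^{2-d-r}$ over this cylinder is bounded in terms of $n$ if $r\leq1$.
The same is true of the integral over the support of $\varrho$ if $r\leq3$ and the base point lies in $y\leq\frac18$.
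Thus $F[\mu]-F^0[\mu]$ tends to zero with $\ell$, in $C^1$ on the whole ball and in $C^3$ on the part where $y\leq\frac18$.
Since this difference is radial in $x$, the remaining estimates follow.
The last assertion holds because $\gamma'<0$ and the ring lies in $0<z<\pi$.
\end{proof}

\section{Non-negative momenta}\label{S:sign}

This section is devoted to the proof of Theorem~\ref{T:sign} below.
We will start from finitely many rings of very large amplitude and show that they relax, in a fixed time, to a state which is bounded in a high Sobolev norm.
Time will be reversed at the end.

\subsection{A family of rings}

After multiplying time by $n+2$, the equation reads
\begin{equation}\label{E:fast}
\partial_tm+\tfrac1{n+2}Z_fm+m\,\partial_zf=0,\qquad Z_f=y(\partial_zf)\partial_y+(f-y\partial_yf)\partial_z.
\end{equation}
We will choose a large number $M$, then $K=K(M)$, then a large $n$, and finally a small $\ell$ as in Lemma~\ref{L:sphere}.
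None of these choices will depend on the number of rings.
Put $\ell_j=\ell M^{-2j}$ and $\kappa=2M^{-2}$.
For $J\in\mathbb N$, let $m$ be the smooth solution of \eqref{E:fast} with
\begin{equation}\label{E:data}
m(0)=\sum_{j=0}^Jm_j(0),\qquad m_j(0)=\frac{M^j}{h\ell_j}\,\psi\Bigl(\frac y{\ell_j^2}\Bigr)\chi\Bigl(\frac{z-\ell_j}{h\ell_j}\Bigr).
\end{equation}
We let each $m_j\geq0$ evolve by the linear equation \eqref{E:fast} with this $f$, and put $f_j=Q^{-1}m_j$.
Then $m=\sum m_j$ and $f=\sum f_j$.

Let $(0,q(t))$ denote the trajectory starting at the origin, $\dot q=f(0,q)/(n+2)$.
The stretching at this point caused by the rings outside the $j$-th one is measured by
$$
b_i=\partial_zf_i(0,q),\qquad\Gamma_j(t)=\sum_{i<j}\int_0^tb_i,\qquad\Lambda_j=e^{\Gamma_j/(n+2)}.
$$
We remove its effect by writing
\begin{equation}\label{E:mu}
m_j=\frac{M^je^{-\Gamma_j}}{h\ell_j}\,\mu_j(t,\eta,\zeta),\qquad y=\Lambda_j\ell_j^2\eta,\qquad z-q=\Lambda_j\ell_j(1+h\zeta).
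\end{equation}
The set where $(\eta,\zeta)\in\mathcal B$ will be called the $j$-th ring.
We have $\mu_j(0)=\psi(\eta)\chi(\zeta)$, and \eqref{E:fast} becomes
\begin{equation}\label{E:mueq}
\partial_t\mu_j+U_j\cdot\nabla\mu_j+H_j\mu_j=0,
\end{equation}
where
\begin{equation}\label{E:UH}
H_j=\partial_zf-\sum_{i<j}b_i,\qquad U_j=\frac1{n+2}\Bigl(\eta H_j,\ \frac1{h\Lambda_j\ell_j}\sum_iR_{ij}\Bigr).
\end{equation}
Here $R_{ij}=f_i-y\partial_yf_i-f_i(0,q)$ for $i\geq j$, and $R_{ij}=f_i-y\partial_yf_i-f_i(0,q)-(z-q)b_i$ for $i<j$.

Put $\lambda_j=\Lambda_j^{1/2}$, $L_j=\lambda_j\ell_j$ and $\beta_j=M^j\Lambda_j^{-(n+1)}$.
In the notation of Section~\ref{S:ring}, with $\lambda=\lambda_j$ and $L=L_j$, we then have
\begin{equation}\label{E:fF}
f_j(x,z)=\beta_jL_jF_j\Bigl(\frac x{L_j},\frac{z-q}{L_j}\Bigr),\qquad F_j=F[\mu_j].
\end{equation}

We will use a continuity argument.
Consider an interval $[0,t_1]\subseteq[0,1]$ on which the solution exists and, for all $j$,
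\begin{equation}\label{E:boot}
\text{$\mu_j$ is admissible,}\qquad\mu_j\leq K,\qquad\Lambda_{j+1}\leq2\Lambda_j.
\end{equation}
The $i$-th ring lies in $0<z-q<\pi$, so $b_i\geq0$.
Hence $1\leq\Lambda_i\leq\Lambda_j$ for $i<j$, and
\begin{equation}\label{E:ratio}
L_j\leq\kappa^{j-i}L_i,\qquad\Lambda_j\ell_j\leq\kappa^{j-i}\Lambda_i\ell_i.
\end{equation}
In particular, Lemma~\ref{L:sphere} applies to each $F_j$, on a ball which contains all the rings.
We introduce the weights
$$
\omega_j=M^je^{-\Gamma_j/4},\qquad W_j=\sum_i\kappa^{|i-j|}\omega_i,\qquad W_j^-=\sum_{i<j}\kappa^{j-i}\omega_i.
$$
They leave room for the distortion of the rings:
\begin{equation}\label{E:room}
\beta_j\lambda_j^r\leq\omega_j\qquad\text{for $0\leq r\leq3n/2$.}
\end{equation}

\begin{lemma}\label{L:clock}
Assume \eqref{E:boot}, with $M$ and $n$ large.
There is a constant $c_1>0$, depending only on $\psi$, such that
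\begin{equation}\label{E:Gamma}
\Gamma_j(t)\geq c_1\sum_{i<j}\min(M^it,M)
\end{equation}
on $[0,t_1]$.
Moreover,
$$
\int_0^{t_1}W_j\leq CM,\qquad\int_0^{t_1}W_j^-\leq\frac CM,\qquad\Gamma_{j+1}-\Gamma_j\leq CM.
$$
\end{lemma}

\begin{proof}
By \eqref{E:fF} and Lemma~\ref{L:sphere} we have $0\leq b_j\leq C\beta_j\leq CM^j$.
Hence $\dot\Gamma_j\leq CM^{j-1}$, and $\Gamma_j\leq C$ for $t\leq M^{1-j}$.
For these times $\lambda_j\leq2$, so that $b_j\geq c\beta_j\geq c_1M^j$.
Integration gives \eqref{E:Gamma}.

Clearly $\omega_0=1$, so let $j\geq1$.
For $t\leq M^{2-j}$ we have $\Gamma_j\geq c_1M^{j-1}t$, and these times contribute at most $4M/c_1$ to $\int\omega_j$.
If $r\geq1$ and $M^{r+1-j}\leq t\leq M^{r+2-j}$, then $r<j$ because $t\leq1$, and the last $r$ terms in \eqref{E:Gamma} equal $M$.
These times contribute at most $M^{r+2}e^{-c_1Mr/4}$.
Summing over $r$, we obtain $\int\omega_j\leq CM$ for large $M$.
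The three estimates follow, since $\kappa=2M^{-2}$ and $b_j\leq C\omega_j$.
\end{proof}

\begin{lemma}\label{L:coeff}
Assume \eqref{E:boot}, with $M$ large and $n$ large in terms of $M$.
Then, on $\mathcal B$,
$$
|U_j|\leq CKn^{-1/4}W_j,\qquad\bigl|H_j-\beta_j\partial_zF^0[\mu_j]-g_j\bigr|\leq ChW_j,
$$
where $g_j=g_j(t,\eta)$ is a function with $|g_j|+|\partial_\eta g_j|\leq CW_j^-$.
\end{lemma}

\begin{proof}
We estimate the contribution of each $f_i$ on the $j$-th ring.

\emph{Outer rings.}
For $i<j$ put $\vartheta=\Lambda_j\ell_j/L_i$.
By \eqref{E:ratio} we have $\vartheta\leq\lambda_i\kappa^{j-i}$ and $L_j/L_i\leq\min(\vartheta,\kappa^{j-i})$.
In the variables of $F_i$, the $j$-th ring is parametrized by
\begin{equation}\label{E:outer}
y=(L_j/L_i)^2\eta\leq\tfrac18,\qquad z=\vartheta(1+h\zeta).
\end{equation}
Taylor's formula and Lemma~\ref{L:flat}(c) show that $\partial_zf_i-b_i$, its $\eta$-derivative, and $R_{ij}/\Lambda_j\ell_j$ are bounded by $C\beta_i\vartheta\leq C\kappa^{j-i}\omega_i$.
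The $\zeta$-derivative of $\partial_zf_i$ is bounded by $h$ times this quantity.
We let $g_j$ be the value of $\sum_{i<j}(\partial_zf_i-b_i)$ at $\zeta=0$.

\emph{The ring itself.}
Here $|\partial_zf_j-\beta_j\partial_zF^0[\mu_j]|\leq h\beta_j$.
Note that $y\partial_y=\frac12x\cdot\partial_x$, and that $|x|\leq\sqrt{12n}\,L_j$ on the ring.
Parts (a) and (c) of Lemma~\ref{L:flat} therefore give
$$
|R_{jj}|\leq C\sqrt n\,Kh^{-1}\beta_jL_j.
$$

\emph{Inner rings.}
For $i>j$, the $j$-th ring lies in $|x|\geq\sqrt{2n}\,\kappa^{-(i-j)}$, in the variables of $F_i$.
By Lemma~\ref{L:flat}(e),
$$
|\nabla f_i|\leq C4^{-n(i-j)}\beta_i\leq n^{-1}\kappa^{i-j}\beta_i.
$$
Together with $|f_i|\leq C\beta_iL_i$, this gives $|R_{ij}|\leq C\kappa^{i-j}\beta_iL_j$.

Summing over $i$ proves the assertion about $H_j$, and shows $|H_j|\leq CKW_j$.
Since $L_j\leq\Lambda_j\ell_j$, we obtain $|U_j|\leq CKn^{-1/2}h^{-2}W_j$ from \eqref{E:UH}.
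\end{proof}

\begin{proposition}\label{P:boot}
For large $M$ there exists $K$ such that the following holds, provided $n$ is large in terms of $M$, and $\ell$ is small in terms of $M$ and $n$.
For every $J$, the solution with initial value \eqref{E:data} exists on $[0,1]$ and satisfies \eqref{E:boot}.
Moreover, all $\mu_j$ are supported in a fixed compact subset of the interior of $\mathcal B$.
\end{proposition}

\begin{proof}
Assume \eqref{E:boot} on $[0,t_1]$ and fix $j$.
We compare $\mu_j$ with the solution of
$$
\partial_t\bar\mu+\bar H\bar\mu=0,\qquad\bar H=\beta_j\mathcal S\bar\mu+g_j,\qquad\bar\mu(0)=\psi\chi.
$$
This is an ordinary differential equation in $C^1(\mathcal B)$.
Its solution is non-negative and supported in $[1,2]\times[-1,1]$.
As the kernel of $\mathcal S$ is odd, we have $\int\bar\mu\,\mathcal S\bar\mu\,d\zeta=0$, and thus
$$
\int\bar\mu\,d\zeta=\psi\exp\Bigl(-\int_0^tg_j\Bigr).
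$$
By Lemmas~\ref{L:clock} and \ref{L:coeff}, this differs from $\psi$ by at most $C/M\leq\frac14$.
In particular, $|\mathcal S\bar\mu|\leq1$, and therefore
$$
\bar\mu\leq\|\chi\|_\infty e^{CM}=:K-1.
$$
The constant $C$ here does not depend on $K$, so this is a legitimate definition of $K=K(M)$.
Let $C_M$ denote constants depending only on $M$.
Differentiating the equation and using $\|\mathcal S\bar\mu\|_{C^1}\leq C\|\bar\mu\|_{C^1}$, we get $\|\bar\mu\|_{C^1}\leq C_M$ from Gronwall's lemma.
Hence $\bar\mu$ exists on $[0,t_1]$.

The difference $e=\mu_j-\bar\mu$ is supported in $\mathcal B$, vanishes initially, and satisfies
$$
\partial_te+U_j\cdot\nabla e+H_je=-U_j\cdot\nabla\bar\mu-(H_j-\bar H)\bar\mu.
$$
We write $F^0[\mu_j]=F^0[e]+F^0[\bar\mu]$ and apply parts (a) and (b) of Lemma~\ref{L:flat} to the two summands.
With Lemma~\ref{L:coeff} and \eqref{E:room}, this gives
$$
|H_j-\bar H|\leq C_MW_j\bigl(\|e\|_\infty+h^{1/2}\bigr).
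$$
Recall that $|H_j|\leq C_MW_j$, $|U_j|\leq C_Mn^{-1/4}W_j$ and $\int W_j\leq CM$.
Integrating along the trajectories of $U_j$, we conclude that $\|e\|_\infty\leq C_Mh^{1/2}$.

For large $n$ we thus have $\mu_j\leq K-\frac12$ and $|\int\mu_j\,d\zeta-\psi|\leq\frac13$.
The support of $\mu_j$ stays within distance $C_Mn^{-1/4}$ of $[1,2]\times[-1,1]$.
By Lemma~\ref{L:clock}, we also have $\Lambda_{j+1}/\Lambda_j\leq e^{CM/n}\leq\frac32$.
Hence all conditions in \eqref{E:boot} hold with room to spare.
They also bound $\|m\|_\infty$, for fixed $J$.
In view of Proposition~\ref{P:local}(b), we may take $t_1=1$.
\end{proof}

\subsection{Higher derivatives}

We now fix all parameters as in Proposition~\ref{P:boot}.
Constants denoted by $C'$ may depend on them, but not on $j$, $J$ or $t$.

\begin{lemma}\label{L:high}
If $\sigma$ is a positive integer with $\sigma+2\leq3n/2$, then $\|\mu_j(t)\|_{C^\sigma}\leq C'$ for $0\leq t\leq1$.
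\end{lemma}

\begin{proof}
We claim that the following estimates hold on $\mathcal B$, for $0\leq r<\sigma$:
\begin{align}
\|U_j\|_{C^{r+1,1/2}}+\|H_j\|_{C^{r+1,1/2}}&\leq C'W_j\bigl(1+\|\mu_j\|_{C^{r,1/2}}\bigr),\label{E:S1}\\
\|U_j\|_{C^1}+\|H_j\|_{C^1}&\leq C'W_j\log\bigl(e+\|\mu_j\|_{C^{0,1/2}}\bigr).\label{E:S2}
\end{align}
The function $F_i$ is bounded and solves the rescaled equation $Qf_i=m_i$.
The coefficients of this equation are uniformly elliptic and bounded with all derivatives, independently of $L_i$.
We may therefore apply interior Schauder estimates \cite{GT} on unit balls.
We distinguish the same three cases as in Lemma~\ref{L:coeff}.

Suppose $i=j$.
Since $\lambda_j\geq1$, the right hand side of the rescaled equation is bounded in $C^{r,1/2}$ by $C'\|\mu_j\|_{C^{r,1/2}}$.
Hence, on the ring, $F_j$ is bounded in $C^{r+2,1/2}$ by $C'(1+\|\mu_j\|_{C^{r,1/2}})$.
As $\mu_j\leq K$, it is also bounded in $C^2$ by $C'\log(e+\|\mu_j\|_{C^{0,1/2}})$.
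The coefficients \eqref{E:UH} involve one derivative of $F_j$.
Passing to the variables $(\eta,\zeta)$ costs a factor of at most $C'\lambda_j$ for each further derivative.
The resulting factor $\beta_j\lambda_j^{r+2}$ is at most $\omega_j$, by \eqref{E:room}.

Suppose $i<j$.
On $y\leq\frac18$ the function $F_i$ solves the homogeneous equation.
Being radial in $x$, it has bounded derivatives of all orders with respect to $(y,z)$.
By \eqref{E:outer} and Taylor's formula, $\partial_zf_i-b_i$ and $R_{ij}/\Lambda_j\ell_j$ are bounded in $C^{\sigma+1}(\mathcal B)$ by
$$
C'\beta_i\vartheta(1+\vartheta)^{\sigma+1}\leq C'\kappa^{j-i}\beta_i\lambda_i^{\sigma+2}\leq C'\kappa^{j-i}\omega_i.
$$

Suppose $i>j$.
Within distance $L_j$ of the $j$-th ring we have $Qf_i=0$ and $|f_i|\leq C\kappa^{i-j}\beta_iL_j$.
Interior estimates at scale $L_j$ bound $\partial_zf_i$ and $R_{ij}/\Lambda_j\ell_j$ in $C^{\sigma+1}(\mathcal B)$ by $C'\kappa^{i-j}\beta_i\lambda_j^{\sigma+1}$.
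This is at most $C'\kappa^{i-j}\omega_i$, because $\lambda_j\leq\lambda_i$.

Summing over $i$ proves the claim.
Recall that $\int_0^1W_j\leq CM$, and that $\mu_j$ is supported away from $\partial\mathcal B$.
Applying \eqref{E:S2} and Gronwall's lemma to \eqref{E:mueq}, we see that $\log(e+\|\mu_j\|_{C^{0,1/2}})\leq C'$.
If $\mu_j$ is bounded in $C^{r,1/2}$, then \eqref{E:S1} bounds the coefficients of the linear equation \eqref{E:mueq} in $L^1([0,1],C^{r+1,1/2})$.
Hence $\mu_j$ is bounded in $C^{r+1,1/2}$, and the lemma follows by induction.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{T:sign}
For every integer $k\geq1$ there exists $n_k$ with the following property.
If $n\geq n_k$ and $Q=a+\Delta$ with $a>0$, then there is a function
$$
m_0\in H^{n+1+k}(S^{2n+1})\subseteq C^k(S^{2n+1}),\qquad m_0\geq0,
$$
for which the solution of \eqref{E:EP} breaks down in finite time.
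\end{theorem}

\begin{proof}
Put $\sigma=n+1+k$.
Choose $M$ as in Proposition~\ref{P:boot}, and so large that
$$
M^{2k+4}e^{-c_1M/2}\leq\tfrac12.
$$
Let $n$ be large enough for Proposition~\ref{P:boot} and Lemma~\ref{L:high}.
This condition depends only on $k$, since $a$ enters only the choice of $\ell$.

The $j$-th ring has volume at most $C'\Lambda_j^{n+1}\ell_j^{2n+1}$.
In \eqref{E:mu}, each derivative with respect to $(x,z)$ costs a factor of at most $C'/\ell_j$.
From \eqref{E:Gamma} we get $\Gamma_j(1)\geq c_1M(j-1)$.
Hence Lemma~\ref{L:high} gives
\begin{align*}
\|m_j(1)\|_{H^\sigma}&\leq C'M^je^{-\Gamma_j(1)}\ell_j^{-1-\sigma}\bigl(\Lambda_j(1)^{n+1}\ell_j^{2n+1}\bigr)^{1/2}\\
&\leq C'M^j\ell_j^{-k-3/2}e^{-\Gamma_j(1)/2}\leq C'2^{-j}.
\end{align*}
Thus $m(1)$ is bounded in $H^\sigma$, independently of $J$.

The functions $m^J(t,x,z):=m(1-t,x,-z)$ are non-negative solutions of \eqref{E:fast} on $[0,1]$.
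Their initial values are bounded in $H^\sigma$.
A subsequence of these converges in $L^2$ to a non-negative function $m_0\in H^\sigma$.
Suppose the solution with initial value $m_0$ existed on $[0,1]$.
By Proposition~\ref{P:local}(c), the functions $m^J(1)$ would be uniformly bounded along this subsequence.
However, \eqref{E:data} shows that $\|m^J(1)\|_\infty\geq cM^J/h\ell_J$, which tends to infinity.
\end{proof}

\begin{remark}
The momentum itself becomes unbounded, see Proposition~\ref{P:local}(b).
The solution therefore cannot be continued in any of the classes $H^\sigma$, $\sigma>n+\frac12$, considered in \cite{EP}.
Since \eqref{E:EP} is quadratic, $m_0$ may be taken arbitrarily small in $H^{n+1+k}$.
\end{remark}

\section{The critical order}\label{S:crit}

We return to $Q=(a+\Delta)^{s/2}$ on $S^{2n+1}$, with arbitrary $n\geq1$, and we assume $2\leq s<d+2$.
In this section constants may depend on $n$, $s$ and $a$.

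\subsection{A virial inequality}

Let $\Omega$ denote the half sphere $\Imm w>0$, that is, $0<z<\pi$.
For $p=(x,w)$ and $p'=(x',w')$ in $\Omega$ we put
$$
u=|p-p'|^2,\qquad v=u+4\Imm w\Imm w',\qquad G(p,p')=\gamma(u)-\gamma(v).
$$
Thus $v$ is the squared distance between $p$ and $(x',\bar w')$.
If $m$ is odd in $z$, then $f(p)=\int_\Omega G(p,p')m(p')\,dp'$.
Consider the contact dilation
$$
D=\tfrac12x\cdot\partial_x+z\partial_z,
$$
and write $D'$ for the same vector field acting on $p'$.

\begin{lemma}\label{L:kernel}
There are positive constants $c_0$ and $C_0$ such that
$$
(2-D-D')G\geq c_0G-C_0zz'
$$
for all distinct $p,p'\in\Omega$ with $|x|,|x'|\leq\frac12$.
\end{lemma}

\begin{proof}
We denote the action of $D+D'$ by a dot, and we put $\rho=|w|$ and $\tau=z-z'$.
Then $D\rho=\frac12(\rho-\rho^{-1})$, so that $-\frac16\leq D\rho/\rho\leq0$.
Hence $D\log\Imm w\leq z\cot z\leq1$, and therefore
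$$
\dot v\leq\dot u+2(v-u).
$$
Next, we have
$$
u=|x-x'|^2+(\rho-\rho')^2+4\rho\rho'\sin^2(\tau/2).
$$
The operator $D+D'$ multiplies the first summand by $1$, the second by $1+1/\rho\rho'$, and the third by at least $\tau\cot(\tau/2)-\frac13$.
If $|\tau|\leq\pi/2$, this shows $\dot u\geq u$.
Otherwise we have $u\geq\frac32$ and $\dot u\geq-u/3\geq u-6$.

Since $\gamma'<0$, we obtain
\begin{align*}
(2-D-D')G&=2\bigl(\gamma(u)-\gamma(v)\bigr)-\gamma'(u)\dot u+\gamma'(v)\dot v\\
&\geq\int_u^v\bigl(2(r-u)+\dot u\bigr)\gamma''(r)\,dr.
\end{align*}
By Lemma~\ref{L:green}, we have $\gamma''>0$ and $r\gamma''(r)\geq-c_0\gamma'(r)$.
If $\dot u\geq u$, the integral is thus at least $c_0G$.
In the remaining case $\gamma''$ is bounded on $[u,v]$, and we lose at most $C(v-u)\leq4Czz'$.
\end{proof}

Suppose now that $m$ is a smooth solution which is odd in $z$, non-positive on $\Omega$, and supported in $|x|\leq\frac12$.
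By \eqref{E:Z}, the flow is tangent to $\partial\Omega$, so the first two properties persist.
We put
$$
V=-\int_\Omega z\,m\geq0,\qquad\mathcal E=\int_\Omega mf=\iint_{\Omega\times\Omega}G(p,p')m(p)m(p').
$$
Here $\mathcal E$ is half the energy, and hence constant.
The equation can be written as $\partial_tm=-\ddiv(mZ_f)-m\,\partial_zf$, and $m$ vanishes on $\partial\Omega$.
Integrating by parts and symmetrizing, we get
$$
\frac{dV}{dt}=-\int_\Omega m\,(f-Df)=-\frac12\iint_{\Omega\times\Omega}\bigl((2-D-D')G\bigr)\,m(p)m(p').
$$
As $m(p)m(p')\geq0$, Lemma~\ref{L:kernel} yields
\begin{equation}\label{E:virial}
\frac{dV}{dt}\leq-\frac{c_0}2\mathcal E+\frac{C_0}2V^2.
\end{equation}

\subsection{Concentrated initial values}

To make use of \eqref{E:virial}, we have to control the support for a definite time.

\begin{lemma}\label{L:support}
There exists $t_0>0$ with the following property.
Suppose $m$ is a smooth $U(n)$-invariant solution with $\int mf=2$.
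Assume that $m(0)$ is supported in $|x|\leq\frac14$ and satisfies $|x|^{2n+4}|m(0)|\leq1$.
Then $m(t)$ is supported in $|x|\leq\frac12$ for $0\leq t<\min(t_0,T_*)$.
\end{lemma}

\begin{proof}
By \eqref{E:vort}, the momentum remains uniformly bounded on $|x|\geq\frac1{16}$.
Let $\varphi$ be a smooth function supported in this set which equals one for $|x|\geq\frac18$.
Since $s>1$, the function $Q^{-1}(\varphi m)$ is bounded in $C^1$.
The energy bounds $m$ in $H^{-s/2}$.
By pseudo-locality, $Q^{-1}((1-\varphi)m)$ is therefore bounded in $C^1$ on $|x|\geq\frac14$.
Hence $|Ef|\leq C_1$ on $|x|\geq\frac14$.
As $\frac d{dt}\log|x|^2=Ef$ along trajectories, we may take $t_0=C_1^{-1}\log4$.
\end{proof}

\begin{theorem}\label{T:crit}
Let $n\geq1$, $a>0$, $s\geq2$, and consider $Q=(a+\Delta)^{s/2}$ on $S^{2n+1}$.
The corresponding right invariant metric on the contact group is geodesically complete, i.e., all smooth solutions of \eqref{E:EP} are global, if and only if $s\geq2n+3$.
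In particular, the equation of Ebin and Preston has smooth solutions which break down on $S^{2n+1}$, for every $n\geq1$.
\end{theorem}

\begin{proof}
For $s\geq2n+3$ we refer to Proposition~\ref{P:global}.
Suppose $s<2n+3=d+2$, so that $\nu=(d+2-s)/2$ is positive.
Choose a non-zero function $\phi\in C_c^\infty(\mathbb R^{2n}\times\mathbb R)$ which is radial in $x$, odd in $z$, and satisfies $z\phi\leq0$.
For small $\varepsilon>0$ put
$$
m(0)=A_\varepsilon\,\phi(x/\varepsilon,z/\varepsilon),
$$
where $A_\varepsilon>0$ is determined by $\mathcal E=1$.

By Lemma~\ref{L:green}, we have $G\geq(v-u)|\gamma'(v)|\geq c\varepsilon^{-2\nu}zz'$ on the support of $m(0)$.
Hence $1=\mathcal E\geq c\varepsilon^{-2\nu}V(0)^2$, that is, $V(0)\leq C\varepsilon^\nu$.
On the other hand, $V(0)$ is a fixed positive multiple of $A_\varepsilon\varepsilon^{d+1}$.
Thus $A_\varepsilon\leq C\varepsilon^{-d-1}$, and $|x|^{2n+4}|m(0)|\leq C\varepsilon^2$.

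For small $\varepsilon$, Lemma~\ref{L:support} applies, and \eqref{E:virial} holds for $t<\min(t_0,T_*)$.
As $V(0)$ is small, $V$ decreases at a rate of at least $c_0/4$ on this interval.
But $V$ cannot become negative.
Choosing $\varepsilon$ such that $4V(0)/c_0<t_0$, we conclude that $T_*\leq4V(0)/c_0$.
\end{proof}

\begin{remark}
Both constructions rely on the symmetries of the sphere.
We do not know whether the order $2n+3$ is critical on every closed contact manifold.
Nor do we treat the inertia operators from the Heisenberg calculus which are suggested in \cite[Section~1.3]{HV}.
\end{remark}

\end{document}
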